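\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Optimal moduli of continuity]{Optimal moduli of continuity for a nonlocal $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal interior modulus of continuity in space for weak solutions of $u_t+(-\Delta_p)^su=f$, where $p\ge2$, $0<s<1$ and $f\in L^r_tL^q_x$. The result covers the whole range $\frac1r+\frac n{spq}<1$, and the tail need only be integrable in time. The modulus is H\"older, Lipschitz up to the power $1/(r'+p-2)$ of a logarithm, or Lipschitz, according to the value of an explicit exponent. For $f=0$ the optimal exponent is $\min\{1,sp/(p-2)\}$, and it is attained. In particular, all solutions of the homogeneous equation are locally Lipschitz in space if and only if $sp\ge p-2$.
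\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the interior continuity of solutions to
\begin{equation}\label{eq}
u_t+(-\Delta_p)^su=f\qquad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^n$ is open, $I=(t_0,t_1]$, $p\ge2$, $0<s<1$ and
\[
(-\Delta_p)^su(x)=\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y .
\]
We assume throughout that
\begin{equation}\label{qr}
f\in L^r_\loc(I;L^q_\loc(\Omega)),\qquad q,r\in[1,\infty],\qquad \frac1r+\frac n{spq}<1 .
\end{equation}
With $r'$ the conjugate exponent of $r$, put
\[
m=1+\frac{p-2}{r'},\qquad \alpha_*=\frac1m\Big(\frac{sp}{r'}-\frac nq\Big)\in\Big(0,\frac{sp}{p-1}\Big].
\]
Tavakoli \cite{T} proved, under additional hypotheses, that solutions are H\"older continuous in space with every exponent below $\min\{1,\alpha_*\}$. We remove these hypotheses and find the exact modulus of continuity in every case. Weak solutions are defined in Section \ref{s:pre}.

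\begin{theorem}\label{t:main}
Assume \eqref{qr} and let $u$ be a local weak solution of \eqref{eq}. Then $u$ is locally bounded and has a continuous representative. Set
\[
\omega(\rho)=\begin{cases}\rho^{\alpha_*}&\text{if }\alpha_*<1,\\[2pt]
\rho\,\big(\log(e+1/\rho)\big)^{\frac1{r'+p-2}}&\text{if }\alpha_*=1,\\[2pt]
\rho&\text{if }\alpha_*>1.\end{cases}
\]
Let $Q=\overline{B_{4R}(x_0)}\times[T_0-2R^{sp},T_0]\subset\Omega\times I$, and define
\[
\mathcal T(t)=\int_{\R^n\setminus B_{4R}(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\dd y,\qquad
\M=1+\|u\|_{L^\infty(Q)}+\int_{T_0-2R^{sp}}^{T_0}\mathcal T\dd t+R^{\alpha_*}\|f\|_{L^{q,r}(Q)}^{1/m}.
\]
There is $C=C(n,s,p,q,r)$ such that, for $x,y\in B_R(x_0)$ and $T_0-R^{sp}\le t\le T_0$,
\begin{equation}\label{space}
|u(x,t)-u(y,t)|\le C\M\,\omega\Big(\frac{|x-y|}R\Big).
\end{equation}
Moreover, for $x\in B_{R/2}(x_0)$, $T_0-R^{sp}\le t'<t\le T_0$ and $0<\rho\le1/8$,
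\begin{equation}\label{time}
|u(x,t)-u(x,t')|\le C\Big[\M\,\omega(\rho)+\M^{p-1}\frac{t-t'}{R^{sp}}\int_\rho^1\frac{\omega(z)^{p-1}}{z^{1+sp}}\dd z+\int_{t'}^t\mathcal T\Big].
\end{equation}
\end{theorem}

\begin{theorem}\label{t:hom}
If $f=0$, then \eqref{space} and \eqref{time} hold with $C=C(n,s,p)$ and
\[
\omega(\rho)=\rho^\gamma,\qquad\gamma=\min\Big\{1,\frac{sp}{p-2}\Big\}\qquad(\gamma=1\text{ if }p=2).
\]
\end{theorem}

No nonconstant function has a modulus $o(\rho)$. The other moduli above cannot be improved either.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(a)] Let $\alpha_*\le1$, let $\omega$ be as in Theorem \ref{t:main}, and let $0<\omega_1(\rho)=o(\omega(\rho))$ as $\rho\to0$. There are a bounded weak solution in $\R^n\times\R$ with $f\in L^r(\R;L^q(\R^n))$ and points $(x_i,t_i)\to(0,0)$ such that
\[|u(x_i,t_i)-u(0,t_i)|/\omega_1(|x_i|)\to\infty.\]
\item[(b)] Let $sp<p-2$ and $0<\omega_1(\rho)=o(\rho^{sp/(p-2)})$. There are $T>0$ and a bounded weak solution in $\R^n\times(-T,T]$ with $f=0$ such that, for every $t$,
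\[\limsup_{x\to0}|u(x,t)-u(0,t)|/\omega_1(|x|)=\infty.\]
\end{enumerate}
\end{theorem}

Suppose that $\mathcal T$ is bounded and $\omega(\rho)=\rho^\alpha$. Optimizing \eqref{time} in $\rho$ then gives the exponent $\alpha/(sp-(p-2)\alpha)$ in time if $\alpha(p-1)<sp$. It gives log-Lipschitz continuity in time if $\alpha(p-1)=sp$, and Lipschitz continuity if $\alpha(p-1)>sp$. Our optimality claims concern the spatial modulus only. We do not treat $p<2$ or the continuity of the gradient.

\subsection{Known results}
For $f=0$, Brasco, Lindgren and Str\"omqvist \cite{BLS} obtained every spatial exponent below $\Theta=\min\{1,sp/(p-1)\}$. Jesus, Sobral and Urbano \cite{JSU} proved spatial Lipschitz continuity for $p>2$ and $sp>p-2$ when the tail is continuous in time. In the same setting Giovagnoli, Jesus and Silvestre \cite{GJS} proved that the gradient is H\"older continuous. Prasad \cite{P} proved Lipschitz continuity for all $p>1$ with $sp>p-1$, for bounded tails and more general kernels, and noted that his argument allows bounded $f$. Boundedness and continuity for tails that are only integrable in time are studied in \cite{KW,KWZ,L}.

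More is known for the elliptic equation. With bounded $f$, the exponent $\Theta$ is attained when $sp\ne p-1$ \cite{BT}. When $sp=p-1$, Xiao \cite{X} showed that the optimal modulus is $\rho\log^{1/(p-1)}(e/\rho)$. Gradient H\"older estimates with $L^q$ data are proved in \cite{GJ}. The threshold $sp/(p-2)$ appears in the work of Biswas and Sen \cite{BS}.

\subsubsection{Comparison with previous works}
\emph{The nonhomogeneous equation.} The closest result is \cite[Theorem 1.2]{T}, a nonlocal counterpart of \cite{TU}. Besides \eqref{qr}, it assumes that the tail is bounded in time, that $r\ge p'$, and that $\frac1r+\frac1q<1$ when $sp\ge n$. It gives every exponent below $\min\{\Theta,\alpha_*\}=\min\{1,\alpha_*\}$. When $\alpha_*<\Theta$, the iteration used there also reaches $\alpha_*$, and we claim no novelty for that endpoint under those hypotheses. Theorem \ref{t:main} drops the three hypotheses. It reaches the endpoint $\alpha_*=sp/(p-1)<1$, and it settles the critical case $\alpha_*=1$ and the Lipschitz case $\alpha_*>1$ for unbounded data.

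\emph{The homogeneous equation.} For $sp\le p-2$, Theorem \ref{t:hom} raises the exponent of \cite{BLS} from almost $sp/(p-1)$ to exactly $sp/(p-2)$. It extends the Lipschitz estimate of \cite{JSU} to the borderline $sp=p-2$ and to integrable tails. Theorem \ref{t:sharp}(b) shows that no further extension is possible. That example depends on time and says nothing about the elliptic problem.

\emph{Methods.} We use the doubling of variables of Ishii and Lions \cite{IL}, which was applied to this operator in \cite{BT,BS,JSU,P}. As $f$ is unbounded, we replace the viscosity inequalities by a comparison lemma with an error term. Absorbing an integrable tail into a time-dependent level is an idea of Kassmann and Weidner \cite{KW}. In the Lipschitz range we run a De Giorgi iteration for a finite difference of $u$. It uses the nonlocal ``good term'' of \cite{CCV} and cones of nondegenerate directions, as \cite{GJS} does for derivatives. The exact power of the logarithm comes from the fact that this step is linear in the concavity defect of the modulus. The lower bound in Section \ref{s:hom} is in the spirit of the nonlinear maximum principle of \cite{CV}. Our proofs do not rely on any of the regularity theorems quoted above.

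\subsection{Plan of the paper}
Section \ref{s:pre} fixes notation. Section \ref{s:basic} contains the comparison lemma, local boundedness and the H\"older estimates below the thresholds. Section \ref{s:imp} treats the remaining cases and proves Theorems \ref{t:main} and \ref{t:hom}. Theorem \ref{t:sharp} is proved in Section \ref{s:ex}. Appendix \ref{app} justifies the test functions.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}
We write $J_p(a)=|a|^{p-2}a$, $K(z)=|z|^{-n-sp}$, $\A=(-\Delta_p)^s$, $L^{q,r}=L^r_tL^q_x$ and
\[\beta=sp-p+2 .\]
For $\varrho>0$ we split $\A=\A_\varrho+T_\varrho$ into short and long jumps:
\[
\A_\varrho u(x)=\mathrm{P.V.}\!\int_{|z|<\varrho}\!J_p(u(x)-u(x+z))K(z)\dd z,\qquad
T_\varrho u(x)=\int_{|z|\ge\varrho}\!J_p(u(x)-u(x+z))K(z)\dd z .
\]
Constants $c,C>0$ depend on $n,s,p,q,r$ and on the exponents fixed in the statement at hand. We omit $t$ when it is fixed.

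\subsection{Elementary inequalities}
We use
\begin{gather}
c(|a|+|b|)^{p-2}\le\frac{J_p(a)-J_p(b)}{a-b}\le C(|a|+|b|)^{p-2},\label{J1}\\
J_p(a-b)\ge c\,a^{p-1}-C|b|^{p-1}\qquad(a\ge0).\label{J2}
\end{gather}
Pairing $z$ with $-z$ and using \eqref{J1} gives, with norms taken over $B_\varrho(x)$,
\begin{equation}\label{smooth}
|\A_\varrho\phi(x)|\le C\|\nabla\phi\|_\infty^{p-2}\|D^2\phi\|_\infty\,\varrho^{p-sp}.
\end{equation}
By Duhamel's formula and H\"older's inequality,
\begin{equation}\label{ode}
E'+\nu E\le g,\quad E(t_0)=0\qquad\Longrightarrow\qquad E\le\nu^{-1/r'}\|g\|_{L^r}\qquad(\nu>0,\ 1<r\le\infty).
\end{equation}
Finally, if $0\le V_{j+1}\le AB^jV_j^{1+\eps}$ with $B\ge1$, and $AV_0^\eps\le B^{-1/\eps}$, then $V_j\to0$. We call this fast convergence.

\subsection{Weak solutions}
The tail space $L^{p-1}_{sp}(\R^n)$ consists of the functions $v$ with $\int|v|^{p-1}(1+|y|)^{-n-sp}\dd y<\infty$.

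\begin{definition}
A function $u$ is a \emph{local weak solution} of \eqref{eq} if, for every compact interval $I'\subset I$,
\[
u\in L^p(I';W^{s,p}_\loc(\Omega))\cap C(I';L^2_\loc(\Omega))\cap L^{p-1}(I';L^{p-1}_{sp}(\R^n)),
\]
and for all $\phi\in C_c^\infty(\Omega\times(t_0,t_1))$,
\[
-\iint u\phi_t+\frac12\int\!\!\iint J_p(u(x,t)-u(y,t))(\phi(x,t)-\phi(y,t))K(x-y)\dd x\dd y\dd t=\iint f\phi .
\]
\end{definition}

The long-jump part $T_\varrho u$ is a locally integrable function. If $u$ is a solution, then so is
\begin{equation}\label{scale}
U(x,t)=\mu^{-1}u(\bar x+hx,\bar t+\vartheta t),\qquad\vartheta=\mu^{2-p}h^{sp}.
\end{equation}
Its right hand side is $\tilde f=\vartheta\mu^{-1}f(\bar x+h\,\cdot,\bar t+\vartheta\,\cdot)$, and over corresponding sets
\begin{equation}\label{scalef}
\|\tilde f\|_{L^{q,r}}=(h^{\alpha_*}/\mu)^m\|f\|_{L^{q,r}} .
\end{equation}

We call $u$ \emph{normalized} if $Q_0=\overline{B_4}\times[-1,0]\subset\Omega\times I$ and
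\[
\|u\|_{L^\infty(Q_0)}\le1,\qquad\|f\|_{L^{q,r}(Q_0)}\le1,\qquad\int_{-1}^0\tau\dd t\le2,\quad\text{where }\tau(t)=1+\int_{|y|>4}|u(y,t)|^{p-1}K(y)\dd y .
\]
Let $u$ be normalized, $x,x'\in B_3$, $2|x-x'|\le\varrho\le\frac12$ and $u(x)\ge u(x')$. Then
\begin{equation}\label{far}
T_\varrho u(x)-T_\varrho u(x')\ge-C\varrho^{-1-sp}|x-x'|\,\tau(t).
\end{equation}
To see this, first replace $u(x)$ by $u(x')$ using the monotonicity of $J_p$, and then translate the kernel $K1_{\{|z|\ge\varrho\}}$. Its discontinuity stays inside $B_4$, where $|u|\le1$.

\section{Comparison, local boundedness and basic H\"older regularity}\label{s:basic}

\begin{lemma}\label{l:iter}
Let $B$ be a ball and let $w$ be a function on $B\times(t',t'']$. Put $V(k)=\sup_t|\{w(\cdot,t)>k\}|$ and $E_\ell(t)=\int_B(w-\ell)_+\dd x$. Suppose that each $E_\ell$, $\ell\ge0$, is continuous and tends to $0$ as $t\downarrow t'$. Suppose also that, whenever $0\le k<\ell$ and $V(k)>0$,
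\begin{equation}\label{Eineq}
E_\ell'+c(\ell-k)^{p-2}V(k)^{-sp/n}E_\ell\le F(t)V(k)^{1/q'}
\end{equation}
in the sense of distributions. Then for every $t$ we have $w(\cdot,t)\le C\|F\|_{L^r}^{1/m}V(0)^{\alpha_*/n}$ a.e.
\end{lemma}
\begin{proof}
Let $k_j=d(1-2^{-j})$. Apply \eqref{ode} with $k=k_j$ and $\ell=(k_j+k_{j+1})/2$. Since $\frac1{q'}+\frac{sp}{nr'}=1+\frac{m\alpha_*}n$, Chebyshev's inequality gives
\[
V(k_{j+1})\le C2^{mj}d^{-m}\|F\|_{L^r}V(k_j)^{1+m\alpha_*/n}.
\]
By fast convergence, $V(d)=0$ as soon as $d^m>C\|F\|_{L^r}V(0)^{m\alpha_*/n}$.
\end{proof}

\begin{lemma}[Comparison]\label{l:comp}
Let $u$ be a local weak solution, $\varrho\ge2\rho$ and $Q=\overline{B_{2\varrho}(x_0)}\times[t',t'']\subset\Omega\times I$. Let $\phi=\phi_0(x)+P(t)$ with $\phi_0\in C^2$ and $P$ absolutely continuous. Assume that $u\le\phi$ a.e.\ in $B_{2\varrho}(x_0)$ at time $t'$, and a.e.\ in the part of $Q$ where $|x-x_0|\ge\rho$. Assume also that
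\[
P'+\A_\varrho\phi_0+T_\varrho u\ge0\qquad\text{a.e. in }Q\cap\{u>\phi\}.
\]
Then for every $t\in[t',t'']$ we have $u\le\phi+C\rho^{\alpha_*}\|f\|_{L^{q,r}(Q)}^{1/m}$ a.e.\ in $B_{2\varrho}(x_0)$.
\end{lemma}
\begin{proof}
The function $w=u-\phi$ satisfies
\[w_t+\A_\varrho u-\A_\varrho\phi_0=f-(P'+\A_\varrho\phi_0+T_\varrho u).\]
Let $\ell>0$ and test with $H_\eps=\min\{1,(w-\ell)_+/\eps\}$, using Lemma \ref{l:test}. The integrand of the nonlocal term is nonnegative. Letting $\eps\to0$, Fatou's lemma and \eqref{J1} yield
\[
E_\ell'+c\int_{\{w>\ell\}}\int_{B_\varrho(x)\cap\{w\le\ell\}}(w(x)-w(y))^{p-1}K(x-y)\dd y\dd x\le\int_{\{w>\ell\}}|f|\dd x .
\]
Let $0\le k<\ell$ and define $\rho'$ by $|B_{\rho'}|=2V(k)$. Then $\rho'\le2\rho\le\varrho$, and $w\le k$ on at least half of $B_{\rho'}(x)$. So the inner integral is at least $c(w(x)-k)^{p-1}V(k)^{-sp/n}$. This proves \eqref{Eineq} with $F=\|f(\cdot,t)\|_{L^q}$. Lemma \ref{l:iter} applies, with $V(0)\le|B_\rho|$.
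\end{proof}

\begin{proposition}\label{p:bdd}
Under \eqref{qr}, every local weak solution is locally bounded.
\end{proposition}
\begin{proof}
We may assume that $\overline{B_1}\times[0,1]\subset\Omega\times I$. It suffices to bound $u$ from above locally in $B_1\times(0,1]$. Put $d(x)=1-|x|^2$, $\kappa=n+sp$, $\sigma(t)=\int|u(y,t)|^{p-1}(1+|y|)^{-\kappa}\dd y$ and
\[
\phi=t^{-\kappa/(sp)}\Big(1+C_1\int_0^t\sigma\Big)d^{-\kappa}\ge1,\qquad w=u-\phi .
\]
This time the short jumps are those in the symmetric set
\[\mathcal S=\{(x,y)\in B_1\times B_1:8|x-y|<\min\{d(x),d(y)\}\}.\]
Its sections satisfy $B_{d(x)/10}(x)\subset\mathcal S_x\subset B_{d(x)/8}(x)$, and $d$ is comparable to $d(x)$ on $\mathcal S_x$. By \eqref{smooth}, the corresponding part of the operator obeys $|\A_{\mathcal S}\phi|\le C\phi^{p-1}d^{-sp}$.

Test with $\eta H_\eps$, where $H_\eps$ is as above and $\eta=\min\{1,(d/\delta-1)_+\}$. For pairs with $w(x)>w(y)$, write the increment of the test function as
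\[\eta(x)(H_\eps(x)-H_\eps(y))+H_\eps(y)(\eta(x)-\eta(y)).\]
Letting $\eps\to0$ we obtain
\begin{equation}\label{kato}
\frac{\dd}{\dd t}\int\eta(w-\ell)_++\int_{\{w>\ell\}}\eta\,\big(cI_1+I_2+\phi_t+\A_{\mathcal S}\phi\big)\le\int_{\{w>\ell\}}|f|+\mathcal R_\delta,
\end{equation}
where
\[
I_1=\int_{\mathcal S_x\cap\{w\le\ell\}}(w(x)-w(y))^{p-1}K(x-y)\dd y,\qquad I_2=\int_{\R^n\setminus\mathcal S_x}J_p(u(x)-u(y))K(x-y)\dd y .
\]
The term $\mathcal R_\delta$ comes from $H_\eps(y)(\eta(x)-\eta(y))$. It involves only points $y$ of the set $Z=\{u>\phi,\ \delta/2<d<4\delta\}$. On $Z$ the function $\phi$ is comparable to a number $\phi_\delta\ge\delta^{-\kappa}$, so $|Z|\le C\phi_\delta^{-p}\|u\|^p_{L^p(B_1)}$. By H\"older's inequality,
\[
\mathcal R_\delta\le C[u]_{W^{s,p}(B_1)}^{p-1}(\delta^{-sp}|Z|)^{1/p}+C\phi_\delta^{p-1}\delta^{-sp}|Z|\le C\delta^n\|u\|^p_{W^{s,p}(B_1)}.
\]

Let $w(x)>\ell>k\ge0$ and $0<\eps_1\le1/10$. We have
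\begin{align*}
I_2&\ge c\,u^{p-1}d^{-sp}-Cd^{-\kappa}\sigma,\\
I_1&\ge c(\eps_1d)^{-sp}\phi^{p-1}-C(\eps_1d)^{-\kappa}\sigma,\\
I_1+u^{p-1}d^{-sp}&\ge c(w-k)^{p-1}V(k)^{-sp/n}.
\end{align*}
The first bound follows from \eqref{J2}. For the second, note that
\[(w(x)-w(y))^{p-1}1_{\{w(y)\le\ell\}}\ge J_p(\phi(y)-u(y)),\]
apply \eqref{J2}, and integrate over $\eps_1d/2<|x-y|<\eps_1d$. For the third, take $\rho'$ as in Lemma \ref{l:comp}. If $\rho'\le d/10$, argue as there. Otherwise $d^{-sp}\ge cV(k)^{-sp/n}$, and $u\ge w-k$.

Choose $\eps_1=\eps_0t^{1/(sp)}$. We have
\[\phi_t=-\tfrac\kappa{sp}\,\phi/t+C_1t^{-\kappa/(sp)}d^{-\kappa}\sigma .\]
If $\eps_0$ is small and then $C_1$ is large, the three bounds give
\[cI_1+I_2+\phi_t+\A_{\mathcal S}\phi\ge c(w-k)^{p-1}V(k)^{-sp/n}.\]
Letting $\delta\to0$ in \eqref{kato} yields \eqref{Eineq}. Also $E_0(t)\le t^{\kappa/(sp)}\|u(\cdot,t)\|_{L^2(B_1)}^2\to0$ as $t\to0$. Hence $w$ is bounded above by Lemma \ref{l:iter}.
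\end{proof}

\begin{proposition}\label{p:hol}
Let $u$ be normalized, let $0<\alpha<1$, and assume that $\sigma:=sp-(p-2)\alpha>0$. Suppose that $\alpha\le\alpha_*$ or $f=0$. Then $u$ is continuous in $B_3\times[-\frac12,0]$, and $|u(x,t)-u(y,t)|\le C|x-y|^\alpha$ there.
\end{proposition}
\begin{proof}
Let $\zeta(x,t)=(\min\{\frac72-|x|,1+t\})_+$, and let $N$ be a large exponent fixed below. For $b>0$ set
\[
S=\sup\ \min\{\zeta(x,t),\zeta(y,t)\}^N\frac{u(x,t)-u(y,t)}{(|x-y|^2+b^2)^{\alpha/2}}<\infty .
\]
The supremum is taken over $t\in[-1,0]$ and Lebesgue points $x,y\in B_{7/2}$ of $u(\cdot,t)$. It suffices to bound $S$ independently of $u$ and $b$. The estimate then follows as $b\to0$, and joint continuity follows because $u\in C_tL^2_x$. Suppose instead that $S\to\infty$ along a sequence. We write $o(1)$ for quantities that vanish along it.

\textbf{Step 1}: Rescaling. Choose $(x_0,y_0,\bar t)$ where the quotient is $(1-o(1))S$. Let $d$ be the smaller of the two values of $\zeta$ there, and put
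\[
h=(|x_0-y_0|^2+b^2)^{1/2},\qquad\mu=Sd^{-N}h^\alpha\le3,\qquad a=(x_0-y_0)/h .
\]
Define $U$ by \eqref{scale}, centered at $(y_0,\bar t)$. Then $h^\alpha\le3d^N/S$ and $\vartheta\le h^\sigma$. So for $N=N(s,p,\alpha)$ large,
\begin{equation}\label{small}
d^{-1-sp}\big(h^{1-\alpha}+\vartheta^{1/(p-1)}\big)=o(1).
\end{equation}
In particular $R=d/(4h)\to\infty$ and $\vartheta=o(d)$. By \eqref{scalef}, $\|\tilde f\|_{L^{q,r}(B_R\times(-1,0))}\le S^{-m}$.

Put $\Phi(z)=(|z|^2+1-|a|^2)^{\alpha/2}$, so that $\Phi(a)=1$. For $t\in[-1,0]$ and Lebesgue points $x,y$,
\begin{equation}\label{Umod}
|U(x,t)-U(y,t)|\le\begin{cases}C\,\Phi(x-y)&\text{in }B_R,\\ \Phi(x-y)+o(1)&\text{in each fixed ball}.\end{cases}
\end{equation}
Moreover $U(a,0)-U(0,0)=1-o(1)$.

\textbf{Step 2}: Long jumps. For fixed $\varrho>0$ let
\[\mathsf T_\varrho(x,t,\lambda)=\int_{|y-x|\ge\varrho}J_p(\lambda-U(y,t))K(x-y)\dd y.\]
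Let $x,x'\in B_2$ with $|x-x'|\le\varrho/2$, and let $\lambda,\lambda'$ lie within distance $C$ of the values of $U(\cdot,t)$ on $B_2$. We claim that
\begin{equation}\label{TL}
|\mathsf T_\varrho(x,t,\lambda)-\mathsf T_\varrho(x',t,\lambda')|\le C(\varrho^{-\sigma}+\varrho^{-1-sp})(|x-x'|+|\lambda-\lambda'|)+e(t),\qquad\int_{-1}^0e\dd t=o(1).
\end{equation}
For $y\in B_R$ we have $|\lambda-U(y)|\le C(1+|y-x|)^\alpha$. Varying $\lambda$ and translating the kernel produces the first term, since $\alpha(p-2)-sp=-\sigma$ and $\alpha(p-1)-sp-1<-\sigma$. For $y\notin B_R$ we make the same two variations in the original variables, where $|\mu\lambda|\le C$. They contribute at most
\[
e(t)=C\vartheta d^{-1-sp}\big(\tau^{\frac{p-2}{p-1}}+h^{1-\alpha}\tau\big)(\bar t+\vartheta t).
\]
By H\"older's inequality and \eqref{small}, $\int e=o(1)$.

\textbf{Step 3}: Barriers. Fix $\varrho\le1/16$ and $\delta\le\varrho^2/16$, to be chosen in Step 4. Let
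\[
\phi_1(x)=\nabla\Phi(a)\cdot(x-a)+C_0|x-a|^2,\qquad\phi_2(y)=\nabla\Phi(a)\cdot y-C_0|y|^2 .
\]
Since $|D^2\Phi|\le C$ in $B_{1/4}(a)$, we can fix $C_0$ so that
\begin{equation}\label{taylor}
\Phi(x-y)\le1+\phi_1(x)-\phi_2(y)-|x-a|^2-|y|^2\qquad\text{for }x\in B_{1/8}(a),\ y\in B_{1/8}.
\end{equation}
Define
\[
M_1(t)=\esssup_{B_{2\varrho}(a)}(U-\phi_1),\qquad M_2(t)=\essinf_{B_{2\varrho}}(U-\phi_2),\qquad D=M_1-M_2 .
\]
Then $D\le1+o(1)$ and $D(0)\ge1-o(1)$. The function $D$ is lower semicontinuous because $U\in C_tL^2_x$. Let $t_*<0$ be the last time at which $D\le1-\delta$, and let $t_*=-1$ if there is none. For $t\in(t_*,0]$, \eqref{Umod} and \eqref{taylor} give
\[
U-\phi_1\le M_2+1+o(1)-|x-a|^2\le M_1+2\delta-|x-a|^2\qquad\text{in }B_{2\varrho}(a).
\]
Thus the set $\{U-\phi_1>M_1-2\delta\}$ lies in $B_\rho(a)$ with $\rho=2\sqrt\delta$, and $|U-M_1|\le C\sqrt\delta$ on it. By \eqref{smooth} and \eqref{TL}, on this set
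\[
\A_\varrho\phi_1+T_\varrho U\ge g(t):=\mathsf T_\varrho(a,t,M_1(t))-\kappa-e(t),\qquad\kappa=C\varrho^{p-sp}+C_\varrho\sqrt\delta .
\]
Let $P(t)=\int_{t_*}^tg$ and
\[k=\max\Big\{M_1(t_*),\ \sup_{(t_*,0]}(M_1+P)-2\delta\Big\}.\]
Since $k-P\ge M_1-2\delta$, Lemma \ref{l:comp} applies to the barrier $\phi_1+k-P$. It gives $\sup(M_1+P)\le k+o(1)$. This forces $k=M_1(t_*)$, and so $M_1(0)+P(0)\le M_1(t_*)+o(1)$. The same argument applies to $-U$ near the origin. Adding the two inequalities,
\begin{equation}\label{Dineq}
D(0)\le D(t_*)-\int_{t_*}^0\big[\mathsf T_\varrho(a,t,M_1)-\mathsf T_\varrho(0,t,M_2)-2\kappa\big]\dd t+o(1).
\end{equation}

\textbf{Step 4}: The gain. Fix $R_0\ge4$ and $t\in(t_*,0]$. Put $\Delta(z)=D-U(a+z)+U(z)$. Since $\Phi(2a)\le2^\alpha$, \eqref{Umod} gives
\[
\Delta(z)\ge-2\delta,\qquad\Delta(z)+\Delta(z+a)\ge2-2^\alpha-3\delta\qquad\text{for a.e. }z\in B_{R_0}.
\]
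Take $z\in B_3\setminus B_2$ in the second inequality. For small $\delta$ we find that $\Delta\ge c$ on a subset of $B_4\setminus B_1$ of measure at least $c$. The arguments of $J_p(M_1-U(a+z))$ and $J_p(M_2-U(z))$ differ by $\Delta(z)$. Use \eqref{J1} for $\varrho\le|z|<R_0$ and \eqref{TL} for $|z|\ge R_0$. This yields
\[
\mathsf T_\varrho(a,t,M_1)-\mathsf T_\varrho(0,t,M_2)\ge c_1-C_{\varrho,R_0}\delta-CR_0^{-\sigma}-e(t),
\]
with $c_1>0$ independent of $R_0$, $\varrho$ and $\delta$. Choose $R_0$ large, then $\varrho$ small, then $\delta$ small. Now \eqref{Dineq} gives $D(0)\le D(t_*)-c_1|t_*|/2+o(1)$. Either $t_*=-1$ or $D(t_*)\le1-\delta$, and both cases contradict $D(0)\ge1-o(1)$.
\end{proof}

\section{Improved regularity}\label{s:imp}
\subsection{The nonhomogeneous equation with $\alpha_*\ge1$}
The condition $\alpha_*\ge1$ means that $\beta/r'\ge1+n/q$. In particular $1\le\beta<2$. Fix $r_0\in(1,r)$ with $\beta/r_0'>n/q$. For normalized $u$, let $F^*$ be the decreasing rearrangement of $t\mapsto\|f(\cdot,t)\|_{L^q(B_4)}$ on $(-1,0)$, extended by zero. For $\lambda_0\ge1$ and $0<\rho\le1$ put
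\[
G(\vartheta)=\vartheta^{1/r_0'}\Big(\int_0^\vartheta(F^*)^{r_0}\Big)^{1/r_0},\qquad b(\rho)=\rho^{-1-n/q}\,G(\lambda_0^{2-p}\rho^\beta).
\]
The function $G$ is nondecreasing, and $G(\vartheta)\le\vartheta^{1/r'}$ by H\"older's inequality. Hence
\begin{equation}\label{b}
b(\rho)\le\rho^{\beta/r'-1-n/q}\le1 .
\end{equation}

\begin{proposition}\label{p:lip}
Let $\alpha_*\ge1$ and let $u$ be normalized. There is $C$, independent of $\lambda_0\ge1$, such that
\[
|u(x,0)-u(y,0)|\le C|x-y|\Big(\lambda_0+\int_{|x-y|}^1b(\rho)\frac{\dd\rho}\rho\Big)\qquad\text{for }x,y\in B_1,\ |x-y|\le1 .
\]
\end{proposition}
\begin{proof}
Fix $\delta>0$ with $\delta(p+4)<1$ and $\beta+2\delta(p-2)<2$. Proposition \ref{p:hol} holds with $\alpha=1-\delta/2$, and hence with $\alpha=1-\delta$. For $\eps>0$ define
\[
\lambda(\rho)=\lambda_0(2-\rho^\delta)+\delta\int_\rho^1b(z)\frac{\dd z}z+\eps\rho^{-\delta}\quad(\rho\le1),\qquad\lambda(\rho)=\lambda(1)\quad(\rho\ge1).
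\]
By \eqref{b} and the monotonicity of $G$,
\begin{equation}\label{lam}
0\le-\rho\lambda'(\rho)\le2\delta\lambda(\rho),\qquad\lambda(h)-\lambda(2h)\ge c\,(h^\delta+b(h))\quad(h\le\tfrac12).
\end{equation}
Let $\zeta(x,t)=(\min\{2-|x|,\frac12+t\})_+$ and $\Xi(t)=C_1\int_{-1}^t\tau$, with $C_1$ fixed in Step 2. Set
\[
S=\sup_{x\ne y\in\overline{B_2},\ -\frac12\le t\le0}\min\{\zeta(x,t),\zeta(y,t)\}\,\frac{u(x,t)-u(y,t)-\Xi(t)|x-y|}{|x-y|\,\lambda(|x-y|)} .
\]
It suffices to bound $S$ independently of $u$, $\lambda_0$ and $\eps$, and then let $\eps\to0$. Suppose that $S\to\infty$ along a sequence.

\textbf{Step 1}: Rescaling. Because of the term $\eps\rho^{-\delta}$, the supremum is attained, say at $(y_0+he,y_0,\bar t)$ with $|e|=1$ and $h>0$. Let $d$ be the smaller value of $\zeta$ there, and put
\[
\Lambda=Sd^{-1}\lambda(h),\qquad\kappa=1-\lambda(2h)/\lambda(h).
\]
The $C^{1-\delta}$ bound gives $\Lambda\le Ch^{-\delta}$. Hence $h\to0$. Using \eqref{lam}, for large $S$ we also get
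\begin{equation}\label{kap}
d\ge h^\delta,\qquad h^{2\delta}\le\kappa\le\tfrac13,\qquad b(h)/\Lambda\le C\kappa/S .
\end{equation}
Define $U$ by \eqref{scale}, centered at $(y_0,\bar t)$, with $\mu=\Lambda h$. Then $\vartheta=\Lambda^{2-p}h^\beta\le\lambda_0^{2-p}h^\beta\le h$. Put $R=h^{-1/2}$, $\xi(t)=\Xi(\bar t+\vartheta t)/\Lambda\le1$ and
\[
w(x,t)=U(x+e,t)-U(x,t)-\xi(t),\qquad v=(w-1)/\kappa .
\]
On the cylinder corresponding to $B_{3R}\times[-1,0]$ we have $\zeta\ge d-4\sqrt h=d(1-o(\kappa))$. By the definition of $S$ and \eqref{lam}, on $B_{3R}\times[-1,0]$
\begin{equation}\label{Ulip}
|U(x,t)-U(y,t)|\le(1+o(\kappa))\max\{|x-y|,|x-y|^{1-2\delta}\}+\xi(t)|x-y| .
\end{equation}
At distance $2$ the definition of $S$ gives the better bound $w(x,t)+w(x+e,t)\le2(1-\kappa)(1+o(\kappa))$. Thus, on $B_{2R}\times[-1,0]$,
\begin{equation}\label{vprop}
v\le o(1),\qquad v(x,t)+v(x+e,t)\le-2+o(1),\qquad\text{while }v(0,0)=0 .
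\end{equation}

\textbf{Step 2}: The equation for $v$. Subtracting the equation for $U$ from its translate gives
\[
w_t+\mathcal Lw=\tilde f(\cdot+e)-\tilde f-g,\qquad g=T_RU(\cdot+e)-T_RU+\xi' .
\]
Here $\mathcal Lw(x)=\mathrm{P.V.}\int_{B_R(x)}\mathcal K(x,y)(w(x)-w(y))\dd y$, in the weak sense. By \eqref{J1} the kernel $\mathcal K$ is symmetric and
\begin{equation}\label{kernel}
\mathcal K(x,y)\ \text{ is comparable to }\ \big(|U(x)-U(y)|+|U(x+e)-U(y+e)|\big)^{p-2}K(x-y).
\end{equation}
By \eqref{Ulip} and the choice of $\delta$,
\begin{equation}\label{upper}
\int_{B_R(x)}\min\{1,|x-y|^2\}\,\mathcal K(x,y)\dd y\le C\qquad(x\in B_2).
\end{equation}
We estimate $g$ on $B_2\cap\{w>0\}$ in the original variables. There it equals $\vartheta\mu^{-1}$ times
\[T_{\sqrt h}u(\cdot+he)-T_{\sqrt h}u+C_1h\tau .\]
By \eqref{far}, the last term compensates for the jumps of length at least $\frac12$, once $C_1$ is fixed large. By the $C^{1-\delta}$ bound, the remaining jumps contribute to $g$ at most
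\[
Ch^{\beta-1}\int_{\sqrt h\le|z|<1/2}|z|^{(1-\delta)(p-2)}h^{1-\delta}K(z)\dd z\le Ch^{(\beta-\delta p)/2}=o(\kappa).
\]
By \eqref{kap} we also have
\[\|\tilde f\|_{L^{q,r_0}(B_3\times(-1,0))}\le\Lambda^{-1}h^{-1-n/q}G(\vartheta)\le b(h)/\Lambda=o(\kappa).\]
Consequently, $v_t+\mathcal Lv$ is an integrable function in $B_2\times(-1,0)$, and
\begin{equation}\label{veq}
v_t+\mathcal Lv\le\Psi\quad\text{on }\{v>-1\},\qquad\Psi\ge0,\qquad\|\Psi\|_{L^{q,r_0}(B_2\times(-1,0))}=o(1).
\end{equation}

\textbf{Step 3}: Absorption. Let $0<\theta<1/4$. No constant below depends on $\theta$. For $j\ge0$ set
\[
k_j=-\theta(1+2^{-j}),\qquad\ell_j=\tfrac12(k_j+k_{j+1}),\qquad\rho_j=1+2^{-j},\qquad V_j=\sup_{-\rho_j/2\le t\le0}|B_{\rho_j}\cap\{v(\cdot,t)>k_j\}| .
\]
Let $t\ge-\rho_j/2$, $|x|\le\rho_j-2^{-j-2}$ and $v(x,t)>\ell_j$. We claim that
\begin{equation}\label{absorb}
\mathcal I(x):=\int_{B_R(x)}\mathcal K(x,y)(\ell_j-v(y))_+\dd y\ \ge\ c\max\big\{1,\ 2^{-Cj}\theta V_j^{-\beta/n}\big\}.
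\end{equation}

We have $w(x)\ge1-2\theta\kappa\ge3/4$. So by \eqref{Ulip}, $U(x+z)-U(x)\ge1/2$ for $z$ in a small fixed ball $B_c(e)$. If $v(x+z)\le-3/4$, take $y=x+z$. Otherwise take $y=x+z+e$. In this case $v(y)\le-3/4$ by \eqref{vprop}, and $U(y)\ge U(x+z)$ because $w(x+z)>0$. In both cases $\mathcal K(x,y)\ge c$ and $\ell_j-v(y)\ge1/4$. Hence $\mathcal I\ge c$.

For the second bound put $\rho=C_2V_j^{1/n}$. If $\rho\ge2^{-j-2}$, it follows from the first. Otherwise consider the piece of cone
\[\mathcal C=\{z:\rho/2<|z|<\rho,\ z\cdot e>|z|/2\}.\]
For $C_2$ large, $v(x+z)\le k_j$ on at least half of $\mathcal C$. For such $z$ we have $w(x)-w(x+z)\ge2^{-j-2}\theta\kappa$. Also $|e-z|^{1-2\delta}\le1-c|z|$, so \eqref{Ulip} gives
\[
U(x+z)-U(x)=w(x)+\xi-\big(U(x+e)-U(x+z)\big)\ge c|z|-3\theta\kappa .
\]
The expression in parentheses in \eqref{kernel} is therefore at least
\[\max\{c|z|-3\theta\kappa,\ 2^{-j-2}\theta\kappa\}\ge c\,2^{-j}|z| .\]
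Note that $\kappa$ has dropped out. Thus $\mathcal K(x,x+z)\ge c2^{-j(p-2)}\rho^{-n-\beta}$ for these $z$. Integrating gives $\mathcal I\ge c2^{-j(p-1)}\theta\rho^{-\beta}$, which proves \eqref{absorb}.

\textbf{Step 4}: Iteration. Let $v_j=(v-\ell_j)_+$, so that $v_j\le3\theta$ in $B_{2R}$. Take a cutoff $0\le\eta\le1$ equal to $1$ on $B_{\rho_{j+1}}\times[-\rho_{j+1}/2,0]$. Let it vanish for $|x|\ge\rho_j-2^{-j-2}$ and for $t\le-\rho_j/2$, and let its derivatives be bounded by $C2^j$. Test the equation with $\eta^2v_j$. We use the identity
\[
(v_j(x)-v_j(y))\big(\eta^2v_j(x)-\eta^2v_j(y)\big)=\big(\eta v_j(x)-\eta v_j(y)\big)^2-v_j(x)v_j(y)(\eta(x)-\eta(y))^2 .
\]
The negative part of $v-\ell_j$ produces the term $\int\eta^2v_j\,\mathcal I$. With $E=\int\eta^2v_j^2\dd x$, \eqref{upper} and \eqref{veq} give
\[
\tfrac12E'+\int\eta^2v_j\,\mathcal I\dd x\le C4^j\theta^2V_j+3\theta\|\Psi(\cdot,t)\|_{L^q}V_j^{1/q'} .
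\]
The integral on the left is at least $(\inf\mathcal I)E/(3\theta)$. Also $V_{j+1}\le C4^j\theta^{-2}\sup_tE$. Apply \eqref{ode} with the exponents $\infty$ and $r_0$. The first bound in \eqref{absorb} yields $V_1\le C\theta+o(1)$. The second yields
\[
V_{j+1}\le C^{j+1}\Big(V_j^{1+\frac\beta n}+\theta^{-1}\|\Psi\|_{L^{q,r_0}}V_j^{\frac1{q'}+\frac\beta{nr_0'}}\Big).
\]
Both exponents exceed $1$. Choose $\theta$ small and then $S$ large. By fast convergence $V_j\to0$, so $v\le-\theta$ in $B_1\times[-\frac12,0]$. Since $v$ is continuous, this contradicts $v(0,0)=0$.
\end{proof}

\subsection{The homogeneous equation with $sp<p-1$}\label{s:hom}
\begin{proposition}\label{p:hom}
Let $u$ be normalized, $f=0$ and $sp<p-1$. Then $|u(x,0)-u(y,0)|\le C|x-y|^\gamma$ for $x,y\in B_1$.
\end{proposition}
\begin{proof}
Since $\gamma(p-1)>sp$, we can fix $\alpha<\gamma$ with $\alpha(p-1)>sp$. By Proposition \ref{p:hol}, $u(\cdot,t)$ is bounded in $C^\alpha(B_3)$ for $t\ge-\frac12$. So $\A u$ converges absolutely and belongs to $L^1(-\frac12,0;C(\overline{B_2}))$. Hence $t\mapsto u(\cdot,t)\in C(\overline{B_2})$ is absolutely continuous, with derivative $-\A u$ for a.e.\ $t$.

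Let $\omega_\eps(\rho)=\rho^\gamma+\eps\rho^{\alpha/2}$, $\zeta(x)=(1-|x|/2)_+$ and $N=1+sp+\gamma/(sp)$. Put
\[
S(t)=\sup_{x\ne y\in\overline{B_2}}\min\{\zeta(x),\zeta(y)\}^N\frac{u(x,t)-u(y,t)}{\omega_\eps(|x-y|)} .
\]
The quotient exceeds $1$ only if $|x-y|\ge c(\eps)$. So $\max\{S,1\}$ is absolutely continuous. At a.e.\ time with $S>1$, the derivative $S'$ equals the time derivative of the quotient at any maximizer. We show that there is $S_0$, independent of $\eps$, such that
\begin{equation}\label{Sode}
S'\le-cS^{1+sp/\gamma}+C\tau\qquad\text{a.e. on }\{S\ge S_0\}.
\end{equation}
Comparing $S-C\int_{-1/2}^t\tau$ with solutions of $Y'=-cY^{1+sp/\gamma}$ then gives $S(0)\le C$, and we let $\eps\to0$.

Let $(y+a,y)$ be a maximizer, let $d$ be the smaller value of $\zeta$, and let $L=Sd^{-N}$. Put
\[
v(z)=u(y+z)-u(y),\qquad M=v(a)=L\omega_\eps(|a|),\qquad\Delta(z)=M-v(z+a)+v(z).
\]
By maximality,
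\begin{equation}\label{vmod}
|v(z)-v(z')|\le2^NL\omega_\eps(|z-z'|)\quad\text{in }B_d,\qquad\Delta(z)\ge-CM|z|/d\quad\text{in }B_{d/2}.
\end{equation}
We have $\A u(y+a)-\A u(y)=\int\Gamma K\dd z$, where $\Gamma(z)=J_p(\Delta(z)-v(z))-J_p(-v(z))$.

If $i\ge1$ and $iM\le6$, then $(i|a|)^\gamma\le iM/L\le6/L$. So $i|a|\le d/8$ when $S_0$ is large. Since $|v|\le2$ in $B_1$, the integer $i=\lceil4/M\rceil$ satisfies $iM\le6$ and $v(ia)\le iM/2$. Let $k$ be the least positive integer with $v(ka)\le kM/2$, and let $\rho=k|a|$. Then
\[
k\ge2,\qquad kM\le6,\qquad\rho^\gamma\le kM/L,\qquad\rho\le d/8 .
\]
Let $k'=\lfloor k/2\rfloor\ge k/3$. We have $\omega_\eps(c\rho)\le c^{\alpha/2}k\,\omega_\eps(|a|)$ for $c\le1$. So for a small fixed $c$, \eqref{vmod} gives $|v(ia+z)-v(ia)|\le kM/16$ whenever $|z|\le c\rho$ and $0\le i\le k$. For such $z$, the minimality of $k$ implies that $v(ia+z)\ge kM/10$ for $k'\le i<k$, and that
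\[
\sum_{i=k'}^{k-1}\Delta(ia+z)=(k-k')M-v(ka+z)+v(k'a+z)\ge\frac{(k-k')M}2-\frac{kM}8\ge\frac{kM}8 .
\]
By \eqref{J1}, $\sum_i\Gamma_+(ia+z)\ge c(kM)^{p-1}$. Integrate over $|z|\le c\rho$ and note that the sum has at most $k$ terms. Since $p-2\le sp/\gamma$, we obtain
\[
\int_{B_{d/2}}\Gamma_+K\dd z\ge cM(kM)^{p-2}\rho^{-sp}\ge cM(kM)^{p-2-sp/\gamma}L^{sp/\gamma}\ge cML^{sp/\gamma}.
\]
By \eqref{J1}, \eqref{vmod} and the $C^\alpha$ bound,
\[\int_{B_{d/2}}\Gamma_-K\dd z\le\frac{CM}d\int_{B_1}|z|^{\alpha(p-2)+1}K\dd z\le\frac{CM}d .\]
By \eqref{far}, the jumps with $|z|\ge d/2$ contribute at least $-C|a|d^{-1-sp}\tau$. Multiplying by $d^N/\omega_\eps(|a|)$ we get
\[
S'\le-cSL^{sp/\gamma}+CS/d+Cd^{N-1-sp}\tau .
\]
The choice of $N$ gives $L^{sp/\gamma}\ge S^{sp/\gamma}/d$, and \eqref{Sode} follows.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:hom}}
Local boundedness is Proposition \ref{p:bdd}. For $\bar t\in[T_0-R^{sp},T_0]$, apply \eqref{scale} centered at $(x_0,\bar t)$ with $h=R$ and $\mu=\M$. The time integral of the tail is divided by $\M$, so the rescaled solution is normalized. Continuity follows from Proposition \ref{p:hol}. It remains to prove \eqref{space} for normalized solutions at time $0$, and we may assume that $|x-y|\le1$.

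If $\alpha_*<1$, use Proposition \ref{p:hol} with $\alpha=\alpha_*$. If $\alpha_*>1$, use Proposition \ref{p:lip} with $\lambda_0=1$, together with \eqref{b}. If $\alpha_*=1$, then
\[
b(\rho)=\lambda_0^{(2-p)/r'}g(\lambda_0^{2-p}\rho^\beta),\qquad g(\vartheta)=\vartheta^{1/r}\Big(\frac1\vartheta\int_0^\vartheta(F^*)^{r_0}\Big)^{1/r_0}.
\]
Since $r_0<r$, Hardy's inequality gives $\|g\|_{L^r(\dd\vartheta/\vartheta)}\le C\|F^*\|_{L^r}\le C$. By H\"older's inequality,
\[
\int_h^1b(\rho)\frac{\dd\rho}\rho\le C\lambda_0^{(2-p)/r'}\big(\log(1/h)\big)^{1/r'} .
\]
For $h=|x-y|$ take $\lambda_0=(\log(e+1/h))^{1/(r'+p-2)}$. The right hand side is then at most $C\lambda_0$, and Proposition \ref{p:lip} gives \eqref{space}.

For $f=0$, use Proposition \ref{p:hom} if $sp<p-1$. If $sp\ge p-1$, use Proposition \ref{p:lip} with $q=r=\infty$, $b=0$ and $\lambda_0=1$.

To prove \eqref{time}, we may take $R=1$. Fix $x_1\in B_{1/2}(x_0)$ and put $W=C_3\M\omega(\rho)$. Choose $C_3$ so large that the following two conditions hold. First, $|u(x,\cdot)-u(x_1,\cdot)|\le W$ for $x\in B_{4\rho}(x_1)$. Second, the error term in Lemma \ref{l:comp} is at most $W/2$. The latter is possible because either $f=0$ or $\rho^{\alpha_*}\le\omega(\rho)$.

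Let $\phi_0=2W|x-x_1|^2/\rho^2$. By \eqref{smooth} and \eqref{space}, in $B_\rho(x_1)$
\[
|\A_{2\rho}\phi_0|+|T_{2\rho}u|\le P':=C\M^{p-1}\int_\rho^1\frac{\omega(z)^{p-1}}{z^{1+sp}}\dd z+C\mathcal T .
\]
Take $P(t')=0$ and
\[k=\max\Big\{u(x_1,t')+W,\ \sup_{[t',t]}\big(u(x_1,\cdot)-P\big)-W\Big\}.\]
Lemma \ref{l:comp} applies to $\phi_0+k+P$ with $\varrho=2\rho$. It gives $\sup(u(x_1,\cdot)-P)\le k+W/2$. Hence $k=u(x_1,t')+W$, and $u(x_1,t)-u(x_1,t')\le2W+P(t)$. The same bound for $-u$ completes the proof.\qed

\section{Sharpness}\label{s:ex}
The critical case requires a building block with many scales.

\begin{lemma}\label{l:block}
Let $\alpha_*=1$. For all large $k$ there is a smooth function $U_k$ that vanishes for $|t|\ge1$ and satisfies
\[
\|U_k(\cdot,t)\|_{L^\infty\cap W^{1,p}}\le C,\qquad U_k(4^{-k}e_1,0)-U_k(0,0)\ge\tfrac124^{-k},\qquad\|\partial_tU_k+\A U_k\|_{L^{q,r}(\R^{n+1})}\le Ck^{-1/r'} .
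\]
\end{lemma}
\begin{proof}
Write $\delta_z^2v(x)=2v(x)-v(x+z)-v(x-z)$. For smooth bounded $v$ we have
\[
\A v(x)=\frac{p-1}2\int\mathfrak a[v](x,z)\,\delta^2_zv(x)K(z)\dd z,
\]
where
\[
\mathfrak a[v](x,z)=\int_0^1\big|\theta(v(x+z)-v(x))+(1-\theta)(v(x)-v(x-z))\big|^{p-2}\dd\theta .
\]
Let $\mathcal L_0$ be the linear operator obtained by replacing $\mathfrak a[v]$ with $|z_1|^{p-2}$. Take $V\in C_c^\infty(\R^n)$ with $\nabla V(0)=e_1$, and $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. With $c_j=(j/k)^{p-2}$ define
\[
W_j(x,t)=\psi(t)\big(V(x)-c_jt\,\mathcal L_0V(x)\big),\qquad U_k(x,t)=\frac1k\sum_{j=1}^k2^{-j}W_j(2^jx,2^{\beta j}t).
\]
Each derivative of $W_j$ is $O((1+|x|)^{-n-\beta})$, uniformly in $j$ and $k$. The first two assertions follow, because $\nabla U_k(0,0)=e_1$ and $|D^2U_k|\le C2^k$.

Let $U_{k,j}(x,t)=2^jU_k(2^{-j}x,2^{-\beta j}t)$. Then
\[
\partial_tU_k+\A U_k=\frac1k\sum_{j=1}^k2^{(\beta-1)j}(P_j+Q_j)(2^jx,2^{\beta j}t),
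\]
where
\[
P_j=\partial_tW_j+c_j\mathcal L_0W_j,\qquad Q_j=\frac{p-1}2\int\big(\mathfrak a[U_{k,j}]-c_j|z_1|^{p-2}\big)\delta_z^2W_j\,K\dd z .
\]
Both $P_j$ and $Q_j$ vanish for $|t|\ge1$. Since $P_j=\psi'(V-c_jt\mathcal L_0V)-c_j^2t\psi\mathcal L_0^2V$, we have $\|P_j(\cdot,t)\|_{L^q}\le C|t|$. The condition $\alpha_*=1$ means that $\beta-1-n/q=\beta/r$. So the sum of the terms containing $P_j$ has $L^q$ norm at most $Ck^{-1}\max\{|t|,2^{-\beta k}\}^{-1/r}1_{\{|t|<1\}}$. Its $L^{q,r}$ norm is therefore at most $Ck^{1/r-1}$.

If $p=2$, then $Q_j=0$. Let $p>2$ and $|t|<1$. For $i\le j$, the vector $\nabla W_i(2^{i-j}x,2^{\beta(i-j)}t)$ differs from $e_1$ by at most $C\min\{1,2^{i-j}(1+|x|)\}$. For $i>j$, its length is at most $C\min\{1,(2^{i-j}|x|)^{-1}\}$. Summing over $i$,
\[
\big|\nabla U_{k,j}(x,t)-\tfrac jke_1\big|\le\tfrac Ck\big(1+|\log|x||\big).
\]
Integrate along segments. Both increments in $\mathfrak a[U_{k,j}]$ then equal $\frac jkz_1+O(\ell|z|/k)$, where $\ell=\log(e+|x|)+|\log|z||$. The difference $\big||a+b|^{p-2}-|a|^{p-2}\big|$ is at most $C|a|^{p-3}|b|$ if $p<3$, and at most $C(|a|+|b|)^{p-3}|b|$ if $p\ge3$. Hence
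\[
\big|\mathfrak a[U_{k,j}]-c_j|z_1|^{p-2}\big|\le Ck^{2-p}j^{p-3}\,\ell^p\big(|z_1|^{p-3}|z|+|z|^{p-2}\big).
\]
The function $|z_1|^{p-3}$ is integrable on the sphere, and
\[\|\ell^p\delta_z^2W_j\|_{L^q_x}\le C\min\{1,|z|^2\}(1+|\log|z||)^p .\]
Since $0<\beta<2$, Minkowski's inequality gives $\|Q_j\|_{L^{q,r}}\le Ck^{2-p}j^{p-3}$. The rescaling preserves this norm, and $\sum_{j\le k}k^{2-p}j^{p-3}\le C$. So these terms contribute at most $C/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) We use bumps $\mu U(x/\rho,t/\vartheta)$ with $\vartheta=\mu^{2-p}\rho^{sp}$. Let $\eps>0$.

If $\alpha_*<1$, fix $U\in C_c^\infty(\R^n\times(-1,1))$ with $U(e_1,0)-U(0,0)=1$. Take $\mu=\eps\rho^{\alpha_*}$ and $h=\rho$. Note that $|\A U|\le C(1+|x|)^{-n-sp}$.

If $\alpha_*=1$, take $U=U_k$, $\rho=2^{-k}$, $\mu=\eps k^{1/(r'+p-2)}\rho$ and $h=8^{-k}$.

In both cases, by \eqref{scalef}, the bump solves \eqref{eq} with $\|f\|_{L^{q,r}}\le C\eps^m$. Its increment between $(0,0)$ and $(he_1,0)$ is at least $c\eps\,\omega(h)$. Its $L^p_tW^{s,p}_x$ energy is at most $C\mu^2\rho^n$. For fixed $\eps$, both $\mu$ and $\vartheta$ tend to $0$ with $\rho$.

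For $i\ge1$ take $\eps=2^{-i}$. Choose $\rho\le2^{-i}$ so small that $\mu,\vartheta\le2^{-i-2}$ and $\omega_1(h)\le4^{-i}\omega(h)$. Center the $i$th bump at time $t_i=-2^{-i}$. The time supports are disjoint, so the sum of the bumps is a bounded weak solution with $f\in L^{q,r}$. At the points $(he_1,t_i)$, the quotient in the statement is at least $c2^i$.

(b) Here $\gamma=sp/(p-2)<1$. Choose $\rho_j\downarrow0$ with $\rho_j\le1$ and $\omega_1(\rho_j)\le4^{-j}\rho_j^\gamma$. Define the bounded concave function
\[
\omega_0(\rho)=\sum_{j\ge1}2^{-j}\rho_j^\gamma\min\{1,\rho/\rho_j\}.
\]
After division by $\rho^\gamma$, the $j$th term has (quasi-)norm $C2^{-j}$ in $L^{p-2}(\dd\rho/\rho)$. Therefore
\begin{equation}\label{dini}
\int_{\R^n}\omega_0(|z|)^{p-2}K(z)\dd z<\infty .
\end{equation}
Let $X$ be the set of bounded functions $v$ with $|v(x)-v(y)|\le2\omega_0(|x-y|)$. It is complete in the uniform metric. By \eqref{J1} and \eqref{dini}, $\A v$ converges absolutely for $v\in X$, and
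\[
\|\A v-\A\tilde v\|_\infty\le C_*\|v-\tilde v\|_\infty\qquad(v,\tilde v\in X).
\]
Taking $\tilde v$ to be a translate of $v$ shows that $\A v$ has modulus of continuity $2C_*\omega_0$. So for $T=1/(4C_*)$ the map
\[u\mapsto\omega_0(|x|)-\int_0^t\A u\]
is a contraction of $C([-T,T];X)$ into itself. Its fixed point solves $u_t+\A u=0$ pointwise. By \eqref{dini} it has locally finite energy and is a weak solution. Finally,
\[
u(x,t)-u(0,t)\ge(1-2C_*T)\,\omega_0(|x|)=\tfrac12\omega_0(|x|).
\]
For $|x|=\rho_j$ this is at least $2^{j-1}\omega_1(\rho_j)$.
\end{proof}

\appendix
\section{Test functions}\label{app}
The following standard chain rule justifies the test functions used above. The short jumps supply $G$, while $f$, the long jumps and the time derivatives of the barriers supply $g$. In Proposition \ref{p:lip} the function $v$ is locally bounded, so $v_j$ is a bounded Lipschitz function of $v$.

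\begin{lemma}\label{l:test}
Let $B$ be a ball and $w\in L^p(t',t'';W^{s,p}(B))\cap C([t',t''];L^2(B))$. Suppose that $w_t=G+g$ in the sense of distributions, with $G\in L^{p'}(t',t'';W^{s,p}(B)^*)$ and $g\in L^1(B\times(t',t''))$. Let $H$ be bounded and Lipschitz, with primitive $\mathcal H$. Let $\eta(x,t)$ be Lipschitz and vanish for $x$ outside a compact subset of $B$. Then, in the sense of distributions,
\[
\frac{\dd}{\dd t}\int\eta\,\mathcal H(w)\dd x=\int\eta_t\,\mathcal H(w)\dd x+\langle G,\eta H(w)\rangle+\int g\,\eta H(w)\dd x .
\]
\end{lemma}
\begin{proof}
Mollify in time, so that $\partial_tw^\eps=G^\eps+g^\eps$. By mollification in space, this identity may be tested with bounded, compactly supported functions in $W^{s,p}(B)$. The usual chain rule then gives the formula for $w^\eps$. Along a subsequence, $\eta H(w^\eps)\to\eta H(w)$ boundedly a.e.\ and weakly in $L^p_tW^{s,p}_x$. Locally in time, $G^\eps\to G$ and $g^\eps\to g$ strongly, and $w^\eps\to w$ in $C_tL^2_x$. We can therefore pass to the limit.
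\end{proof}

\end{document}
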